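\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage[intlimits]{amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact trapping criterion and exponentially long survival of atoms\\ in a TOP trap at any rotation frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an atom of any spin in a TOP trap, for any ratio of the rotation frequency $\omega$ to the Larmor frequency $\omega_0$ of the bias field. The exact dressed levels of a spin $1/2$ touch only at isolated points of the symmetry axis. Without gravity, and away from these points, the dressed potentials have a minimum if and only if $\omega_0/\omega$ is larger than one and not an integer. The minimum is then unique. Stable circular orbits, in contrast, exist for every ratio. For nonresonant minima and orbits we prove, from the Schr\"odinger equation of the coupled spin and motion, that the survival probability is $1-O(\eps)$ up to times of order $e^{c/\eps}$. Here $\eps$ measures only the slowness of the spatial motion. Confinement with probability arbitrarily close to one is thus possible at every value of $\omega/\omega_0$.
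\end{abstract}

\maketitle

\section{Introduction}

A neutral atom whose spin follows the local magnetic field can be held near a minimum of the field strength. In a quadrupole trap this minimum is a zero, where atoms are lost by Majorana spin flips. The time orbiting potential (TOP) trap \cite{petrich} adds a uniform bias field rotating at frequency $\omega$, which moves the zero onto the so-called circle of death. The usual theory \cite{petrich,minogin} assumes
\begin{equation}\label{eq:usual}
\omega_{osc}\ll\omega\ll\omega_0 ,
\end{equation}
where $\omega_{osc}$ is the oscillation frequency of the atom and $\omega_0$ is the Larmor frequency of the bias field.

Dutta, Dey and Panigrahi \cite{ddp} argued that the second inequality can be dropped. For a two-level atom at $\omega_0/\omega=0.07$ they reported survival probabilities of about $0.5$ and $0.67$. Their calculation treats the local field as uniformly rotating, which is correct only on the axis. It also takes the spatial wave function from the adiabatic trap, so spatial confinement is an input of the calculation.

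More is known from other approaches. Gov and Shtrikman \cite{gov} solved the linear stability problem for the classical orbit that rotates with the field, and left the quantum problem open. The axial shift caused by the rotation \cite{hall} and other corrections to adiabatic following \cite{muller,franzosi} have also been studied. For $\omega\gg\omega_0$ the same field is the rf-dressed quadrupole trap, which is known to hold atoms under gravity \cite{morizot,perrin}. Its potential was recently computed beyond the rotating wave approximation, by a truncated Floquet expansion and by a leading-order formula \cite{cassus}. Spin-flip lifetimes in static and dressed traps have been estimated perturbatively \cite{gst,burrows}. Rigorous exponential bounds are known for time-independent Born--Oppenheimer Hamiltonians \cite{klein,hj}.

To our knowledge, two questions remain unanswered. {\it For which values of $\omega/\omega_0$ does the exact dressed potential have a well anywhere in space?} And {\it can confinement be proved for the full quantum dynamics, whatever the value of $\omega/\omega_0$?} We answer the first, without gravity, by classifying all stationary points of the potential. We answer the second by proving survival with probability close to one for exponentially long times. We use neither a time-averaged field nor the rotating wave approximation.

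The article proceeds as follows. Section II locates the degeneracies of the dressed spin states. Section III determines the equilibria of the atom. Section IV couples the spin to the motion and bounds the survival probability. Section V summarises the results and their limits.

\section{Criterion for degeneracy of the dressed spin states}

An atom of mass $M$ and spin $F\ge1/2$ has the Zeeman energy $\hbar\gamma\vect F\cdot\vect B_{tot}$ in the field
\[
\vect B_{tot}=(A_0x+B_0\cos\omega t,\ A_0y+B_0\sin\omega t,\ -2A_0z),
\]
and the gravitational energy $Mg_0z$. Reversing $\gamma$ or the sense of rotation is equivalent to reversing $g_0$. We therefore take $\gamma>0$ and allow $g_0$ of either sign. We measure time in units of $1/\omega$, energy in units of $\hbar\omega$ and length in units of $\omega/\gamma A_0$. Then
\begin{equation}\label{eq:H}
H(t)=\tfrac12P^2+\vect F\cdot\vect B(\vect r,t)+gz,\qquad
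\vect B=(x+\Omega\cos t,\ y+\Omega\sin t,\ -2z),
\end{equation}
where $\vect P=-i\eps\nabla$, $\omega_0=\gamma B_0$ and
\begin{equation}
\Omega=\frac{\omega_0}{\omega}>0,\qquad
\eps^2=\frac{\hbar\gamma^2A_0^2}{M\omega^3},\qquad
g=\frac{Mg_0}{\hbar\gamma A_0}.
\end{equation}
The conventional trap frequency of the sublevel $m$ is $\omega_{osc}=\eps\omega\sqrt{m/2\Omega}$. At fixed $\Omega$, small $\eps$ is thus the first inequality of Eq.~(\ref{eq:usual}). We do not assume the second.

With $J_z$ the total angular momentum, $H(t)=e^{-iJ_zt}H(0)e^{iJ_zt}$. The operator $H(0)-J_z$ is essentially self-adjoint on Schwartz functions, by Nelson's commutator theorem with the harmonic oscillator as comparison operator \cite{rs}. The propagator $\mathcal U(t)$ of Eq.~(\ref{eq:H}) is therefore well defined.

We first treat the position as a parameter, with cylindrical coordinates $(\rho,\varphi,z)$. The dressed states are the $2\pi$-periodic eigenfunctions of the Floquet operator \cite{shirley}
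\begin{equation}
K(\vect r)=-i\partial_t+\vect F\cdot\vect B(\vect r,t).
\end{equation}
Inner products of periodic functions include an average over one period. Let $U\in SU(2)$ be the one-period propagator of a spin $1/2$ held at $\vect r$, and define $E$ by
\begin{equation}
\operatorname{tr}U=2\cos\pi E,\qquad 0\le E\le1 .
\end{equation}
By symmetry, $E$ does not depend on $\varphi$. The propagator of a spin $F$ is the spin-$F$ representation of $U$. Hence the eigenvalues of $K$ are $mE+\mathbb Z$ with $m=-F,\dots,F$, and the exact dressed potentials are
\begin{equation}
V_m=mE(\rho,z)+gz .
\end{equation}
We call $\vect r$ a {\it Majorana point} if $U=\pm1$, so that all the dressed levels meet. Elsewhere $E$ is real analytic. We call $\vect r$ {\it regular} if $jE\notin\mathbb Z$ for $j=1,\dots,2F$. At a regular point every eigenvalue of $K$ is simple. For $F=1/2$, every point that is not a Majorana point is regular.

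To find the Majorana points, take $F=1/2$ and $\vect r=(\rho,0,z)$, and put $\delta=-2z$. For the spinor $\sum_k(c_k,d_k)e^{ikt}$ the eigenvalue equation of $K$ is
\begin{equation}\label{eq:chain}
\begin{aligned}
(2k+\delta)c_k+\rho d_k+\Omega d_{k+1}&=2\lambda c_k,\\
(2k-\delta)d_k+\rho c_k+\Omega c_{k-1}&=2\lambda d_k .
\end{aligned}
\end{equation}
In the order $\dots,d_k,c_k,d_{k+1},c_{k+1},\dots$ this is a real symmetric three-term recurrence. Its couplings $b_j$ alternate between $\rho$ and $\Omega$. We use the classical Wronskian argument, familiar from the Mathieu equation \cite{ince}. For two solutions $x_j,y_j$ with the same $\lambda$, the quantity $b_j(x_jy_{j+1}-x_{j+1}y_j)$ is independent of $j$. It vanishes if both are square summable. For $\rho>0$ no coupling is zero, so the two solutions are proportional. Every eigenvalue is therefore simple, and $U\ne\pm1$.

On the axis the field is static in the rotating frame, where it equals $(\Omega,0,\delta-1)$. Its magnitude and polar angle are given by
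\begin{equation}\label{eq:R}
R(z)=\sqrt{\Omega^2+(2z+1)^2},\qquad \cos\vartheta=-\frac{2z+1}{R}.
\end{equation}
Thus $\cos\pi E=-\cos\pi R$ on the axis, and we have the following.

\medskip\noindent
{\bf Result 1.} {\it For every $\Omega>0$, the Majorana points are exactly the points of the axis at which $R(z)$ is an integer. In particular, none lies on the circle of death $\rho=\Omega$, $z=0$.}

\section{Equilibria of weak field seekers inside a TOP trap}

We begin near a point of the axis where $R$ is not an integer. In the rotating frame, a displacement $\rho$ adds the perturbation $\rho(F_x\cos t-F_y\sin t)$. For spin $1/2$, its matrix element from the level $R/2$ to the level $-R/2$ is
\[
\tfrac{\rho}{4}\left[(\cos\vartheta-1)e^{it}+(\cos\vartheta+1)e^{-it}\right].
\]
The diagonal elements are proportional to $\cos t$, and their two sidebands give opposite second-order shifts. The splitting therefore changes by
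\[
\frac{\rho^2}{8}\left[\frac{(1-\cos\vartheta)^2}{R-1}+\frac{(1+\cos\vartheta)^2}{R+1}\right]+O(\rho^4).
\]
Up to a constant and a relabelling $m\to\pm m$,
\begin{equation}\label{eq:axis}
V_m=gz+mR+\frac{m\rho^2}{4}\,\frac{R(1+\cos^2\vartheta)-2\cos\vartheta}{R^2-1}+O(\rho^4).
\end{equation}
With this labelling, the levels $m>0$ are the weak field seekers of the rotating frame. For $m\neq0$, equilibrium requires $\cos\vartheta=g/2m$, so that $R=\Omega/\sin\vartheta$. The squared trap frequencies are $\eps^2\omega^2$ times
\begin{equation}\label{eq:curv}
\partial_z^2V_m=\frac{4m\sin^2\vartheta}{R},\qquad
\partial_\rho^2V_m=\frac m2\,\frac{R(1+\cos^2\vartheta)-2\cos\vartheta}{R^2-1}.
\end{equation}
Both are positive if and only if $m>0$ and
\begin{equation}\label{eq:crit}
R>1\qquad\text{or}\qquad R<\frac{2\cos\vartheta}{1+\cos^2\vartheta}.
\end{equation}
The first range contains the ordinary TOP trap and the second the rf-dressed trap. For $g=0$, these frequencies also follow from the small-$\eps$ limit of the classical secular equation of Ref.~\cite{gov}. For $m=1$, Eq.~(\ref{eq:curv}) shows that the approximate radial frequency in Eq.~(7) of Ref.~\cite{cassus} becomes exact when its factor $1+\Omega^2$ is replaced by $1+\Omega^2/(1-R^2)$.

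We now leave the axis, where the rotating frame no longer makes the field static. Let $\rho>0$, and let $\vect n(t)$ be the Bloch vector of the spin-$1/2$ dressed state with eigenvalue $E/2$ at $(\rho,0,z)$. This state has real Fourier coefficients up to a phase, by Eq.~(\ref{eq:chain}). We can therefore write
\begin{equation}
n_x+in_y=\sum_{k\ge0}\left(v_ke^{-ikt}-u_ke^{i(k+1)t}\right),\qquad
n_z=w_0+2\sum_{k\ge1}w_k\cos kt,
\end{equation}
with real $u_k,v_k,w_k$. Since $\vect n$ is smooth in $t$ and in the parameters, these coefficients and their parameter derivatives decay faster than any power of $k$. We regard $E$ as a function of $(\rho,\delta,\Omega)$ and denote its derivatives by subscripts. The Hellmann--Feynman theorem gives
\begin{equation}\label{eq:HF}
E_\rho=v_0,\qquad E_\delta=w_0,\qquad E_\Omega=-u_0 .
\end{equation}
Put $\sigma_k=u_{k-1}+v_k$ and $\tau_k=u_k+v_{k-1}$. The Bloch equation $\dot{\vect n}=\vect B\times\vect n$ becomes
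\begin{align}
(k+1-\delta)u_k&=\rho w_{k+1}+\Omega w_k &&(k\ge0),\label{eq:u}\\
(k+\delta)v_k&=\rho w_k+\Omega w_{k+1} &&(k\ge0),\label{eq:v}\\
2kw_k&=\rho\sigma_k+\Omega\tau_k &&(k\ge1).\label{eq:w}
\end{align}
We draw three identities from these equations.

First, eliminating $w_1$ between the two equations with $k=0$ gives
\begin{equation}\label{eq:pde}
\rho\delta\,E_\rho+\Omega(1-\delta)E_\Omega+(\Omega^2-\rho^2)E_\delta=0 .
\end{equation}
The planar case $\delta=0$ of this relation is due to Casado-Pascual, Lamata and Reynoso \cite{casado}.

Second, differences of Eqs.~(\ref{eq:u}) and (\ref{eq:v}) at neighbouring indices give, for $k\ge1$,
\begin{align*}
\rho(w_{k+1}-w_{k-1})&=k(u_k-v_{k-1})+(1-\delta)\tau_k,\\
\Omega(w_{k+1}-w_{k-1})&=k(v_k-u_{k-1})+\delta\sigma_k .
\end{align*}
Multiply the first line by $\sigma_k$ and the second by $\tau_k$, add them, and use Eq.~(\ref{eq:w}). The result is
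\begin{equation}\label{eq:tel}
\frac{\sigma_k\tau_k}{2k}=T_k-T_{k-1},\qquad T_k=w_kw_{k+1}-u_kv_k .
\end{equation}

Third, suppose that $E_\rho=E_\delta=0$ at the point considered, so that $v_0=w_0=T_0=0$ there. Let a prime denote $\partial_\rho$, and consider
\[
Z=\sum_{k\ge0}\left[(k+1-\delta)u_ku_k'+(k+\delta)v_kv_k'\right].
\]
Inserting the derivatives of Eqs.~(\ref{eq:u}) and (\ref{eq:v}), and then using Eq.~(\ref{eq:w}), we get
\[
Z=\Omega u_0w_0'+\sum_{k\ge1}\left(2kw_kw_k'+w_k\sigma_k\right).
\]
Inserting Eqs.~(\ref{eq:u}) and (\ref{eq:v}) themselves, and then using the derivative of Eq.~(\ref{eq:w}), we get
\[
Z=\sum_{k\ge1}\left(2kw_kw_k'-w_k\sigma_k\right).
\]
Hence $-\Omega u_0w_0'=2\sum_kw_k\sigma_k$. By Eq.~(\ref{eq:tel}), $\sum_k\sigma_k\tau_k/k=0$. Equations (\ref{eq:HF}) and (\ref{eq:w}) now give
\begin{equation}\label{eq:green}
\Omega E_\Omega E_{\rho\delta}=\rho\sum_{k\ge1}\frac{\sigma_k^2}{k}.
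\end{equation}

The right side is strictly positive. Otherwise $n_y=-\sum_k\sigma_k\sin kt$ would vanish identically. The $x$ and $z$ components of the Bloch equation would then give $n_z+in_x=e^{i\beta}$ with $\beta=\beta_0-\Omega\cos t$. The $y$ component would give $\delta\sin\beta=(\rho+\beta_0-\beta)\cos\beta$ on an interval of $\beta$. This is impossible, because $\beta\cos\beta$, $\cos\beta$ and $\sin\beta$ are linearly independent.

Thus $E_\Omega\ne0$ at a stationary point, and Eq.~(\ref{eq:pde}) forces $\delta=1$. The derivatives of Eq.~(\ref{eq:pde}) with respect to $\rho$ and $\delta$ at that point are
\[
\rho E_{\rho\rho}+(\Omega^2-\rho^2)E_{\rho\delta}=0,\qquad
\rho E_{\rho\delta}+(\Omega^2-\rho^2)E_{\delta\delta}=\Omega E_\Omega .
\]
Together with Eq.~(\ref{eq:green}), they determine the Hessian determinant exactly:
\begin{equation}\label{eq:det}
E_{\rho\rho}E_{\delta\delta}-E_{\rho\delta}^2
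=-\frac{\Omega E_\Omega E_{\rho\delta}}{\rho}
=-\sum_{k\ge1}\frac{\sigma_k^2}{k}<0 .
\end{equation}
On the axis and for $g=0$, equilibrium means $\cos\vartheta=0$ and $R=\Omega$, and Eq.~(\ref{eq:curv}) applies. This completes the classification.

\medskip\noindent
{\bf Result 2.} {\it Let $g=0$ and $m\ne0$, and exclude the Majorana points. All stationary points of $V_m$ lie in the plane $z=-1/2$. Those off the axis are nondegenerate saddles in $(\rho,z)$. There is one on the axis if and only if $\Omega$ is not an integer. It is a saddle for $\Omega<1$. For $\Omega>1$ it is a nondegenerate minimum for weak field seekers and a nondegenerate maximum for strong field seekers. The trap therefore has a well if and only if $\omega<\omega_0$ and $\omega_0/\omega\notin\mathbb N$, and its position is unique.}
\medskip

An atom can also be confined without a well, by circulating around the axis. This mechanism is known for the static quadrupole trap \cite{bergeman}, and rotating rings have been observed in the dressed trap \cite{guo}. We show that it works for every $\Omega$. By a {\it ring} we mean a regular point $(\rho_0,z_0)$, with $\rho_0>0$, at which $V_m+\ell^2/2\rho^2$ has zero gradient and positive definite Hessian in $(\rho,z)$, for some $\ell\ne0$.

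Let $g=0$, and choose a Majorana point at which the integer $R$ exceeds $\Omega$. Then $dR/dz\neq0$ there. Nearby, in the plane $y=0$, write $U=\pm\exp(-i\pi\vect e\cdot\hat{\vect\sigma})$ in terms of the Pauli matrices. The real vector $\vect e(\rho,z)$ is analytic and vanishes at the chosen point, and $|\vect e|=\min(E,1-E)$. On the axis $|\vect e|$ is the distance of $R$ from that integer, so $\partial_z\vect e\ne0$ at the point.

Let $X$ be the component of $\vect e$ along this fixed vector, and let $\vect Y$ be the transverse part. Then $(\rho,X)$ are local analytic coordinates, and $\vect Y=\partial_X\vect Y=0$ at their origin. By Result 1, $\vect Y(\rho,0)\ne0$ for small $\rho>0$. Hence $\vect Y(\rho,0)=\rho^j\vect Y_0+O(\rho^{j+1})$ for some $j\ge1$ and $\vect Y_0\ne0$.

For one of the two signs of $m$, the potential $V_m$ equals $|m||\vect e|$ up to a constant. Put $\rho=\mu r$, $X=\mu^j\xi$ and $\ell^2=\mu^{j+2}$. As $\mu\to0$,
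\begin{equation}
\mu^{-j}\Big(|m||\vect e|+\frac{\ell^2}{2\rho^2}\Big)\longrightarrow
|m|\sqrt{\xi^2+|\vect Y_0|^2r^{2j}}+\frac1{2r^2},
\end{equation}
with all derivatives, locally uniformly in $r>0$. The limit is stationary at $\xi=0$, $r^{j+2}=1/(j|m||\vect Y_0|)$. Its Hessian there is diagonal with positive entries. By the implicit function theorem, this nondegenerate minimum persists for small $\mu>0$. It is a regular point, because $0<2F|\vect e|<1$ there.

\medskip\noindent
{\bf Result 3.} {\it Let $g=0$. For every $\Omega>0$, every $F$ and every $m\ne0$, at least one of the levels $\pm m$ has a ring for all sufficiently small $\ell\ne0$.}

\section{Survival probability with coupled spin and spatial motion}

We now turn to the full Hamiltonian (\ref{eq:H}). By a {\it well} we mean a regular point $\vect r_0$ at which $V_m$ has zero gradient and positive definite Hessian in three dimensions. We treat wells and rings together, for any $g$. For a well, put $\vect q=\vect r-\vect r_0$ and $d=3$. For a ring, put $\vect r_0=(\rho_0,0,z_0)$, $\vect q=(\rho-\rho_0,z-z_0)$ and $d=2$. In both cases $\vect P=-i\eps\nabla_q$ and
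\[
\cN=\tfrac12(q^2+P^2)=\eps(\hat N+d/2),
\]
where $\hat N$ is the oscillator number operator.

Following Howland \cite{howland}, we treat the phase of the field as an extra periodic variable $s$, and write $k=-i\partial_s$. Let $\chi(s)$ be the normalised dressed state of level $m$ at $\vect r_0$. It satisfies $|\chi(s)|=1$ for each $s$. A spinor $\Phi(\vect q,s)$ defines a physical state at time $t$ by
\begin{equation}\label{eq:I}
\cI_t\Phi=
\begin{cases}
\Phi(\vect q,t)&\text{for a well},\\[2pt]
\zeta(q_1)\,(2\pi\rho)^{-1/2}\,e^{i(J-F_z)\varphi}\,\Phi(\vect q,t-\varphi)&\text{for a ring}.
\end{cases}
\end{equation}
Here $J\in F+\mathbb Z$ satisfies $|\eps J-\ell|\le\eps$. The smooth cutoff $0\le\zeta\le1$ equals one for $|q_1|\le\rho_0/4$ and zero for $|q_1|\ge\rho_0/2$. For a well we set $\zeta=1$.

The atom is prepared in the state
\begin{equation}\label{eq:init}
\Psi_0=\cI_0(f_0\chi),\qquad \|f_0\|=1,\qquad \eta=\ip{f_0}{\cN f_0},
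\end{equation}
where $f_0(\vect q)$ is any wave packet supported where $\zeta=1$. Always $\eta\ge\eps$, and a Gaussian, cut off if necessary, has $\eta=O(\eps)$. Fix a radius $a>0$. The {\it survival probability} $S(t)$ is the probability, in the state $\mathcal U(t)\Psi_0$, that $|\vect q|\le a$ and that the spin is in the dressed state. That state is $\chi(t)$ for a well and $e^{-iF_z\varphi}\chi(t-\varphi)$ for a ring. Below, $c$ and $C$ denote positive constants independent of $\eps$, $t$ and $f_0$.

\medskip\noindent{\it The extended operator.}
Let $K_0=K(\vect r_0)-mE(\vect r_0)$, acting in $s$, and let $Q=1-|\chi\rangle\langle\chi|$. Then $K_0\chi=0$, and $K_0$ has a bounded inverse on the range of $Q$. Let $\lambda_0$ be the value of $V_m$ at the well, or of $V_m+\ell^2/2\rho^2$ at the ring. Substitution of Eq.~(\ref{eq:I}) gives
\begin{equation}\label{eq:K}
(H-i\partial_t)\,\cI_t\Phi=\cI_t(\lambda_0+\cK)\Phi,\qquad
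\cK=K_0+\tfrac12P^2+\vect q\cdot\vect G+q_1^2\,b(q_1)+\frac{\Theta(\eps k)}{(\rho_0+q_1)^2},
\end{equation}
up to a term of norm $\|[P^2/2,\zeta]\Phi\|$. For a well, $\vect G=(F_x,F_y,g-2F_z)$ and the last two terms are absent. For a ring, $\vect G=(F_x-\ell^2/\rho_0^3,\ g-2F_z)$ and
\[
q_1^2\,b(q_1)=\frac{\ell^2}{2}\Big[\frac1{(\rho_0+q_1)^2}-\frac1{\rho_0^2}+\frac{2q_1}{\rho_0^3}\Big],\qquad
\Theta(\xi)=\tfrac12\Big[(\eps J-\eps F_z-\xi)^2-\ell^2-\frac{\eps^2}{4}\Big].
\]
The function $b$ is analytic near zero. By first- and second-order perturbation theory, the conditions defining a well or a ring are
\begin{equation}\label{eq:hyp}
\ip{\chi}{G_j\chi}=0,\qquad
D_{ij}=b(0)\delta_{i1}\delta_{j1}-\operatorname{Re}\ip{G_i\chi}{K_0^{-1}G_j\chi}\ \ \text{is positive definite}.
\end{equation}

The operator $\cK$ is unbounded below, so its conservation does not confine the atom. We shall show that, after a truncation, its first two moments together do. We then show that the truncation causes an exponentially small error.

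Let $\Pi$ project onto $\cN\le\kappa$, where $\kappa$ is small but independent of $\eps$, and $\eps\ll\kappa$. Let $\Pi'$ project onto the highest oscillator shell in this range. The operators $\tilde q_j=\Pi q_j\Pi$ and $\tilde P_j=\Pi P_j\Pi$ have norm at most $\sqrt{2\kappa}$. On the range of $\Pi$ define
\begin{equation}\label{eq:A}
A=K_0+W,\qquad
W=\tfrac12\tilde P^2+\tilde{\vect q}\cdot\vect G+\tilde q_1^2\,b(\tilde q_1)+\frac{\Theta([\eps k])}{(\rho_0+\tilde q_1)^2}+\Lambda\cN\Pi' .
\end{equation}
Here $[\xi]=\max(-\kappa,\min(\xi,\kappa))$, and $\Lambda\ge1$ is a constant. The operator $A$ is self-adjoint and has discrete spectrum. We note that $\|\Theta([\eps k])\|=O(\kappa)$ and $\|\Theta([\eps k])\chi\|=O(\eps)$.

\medskip\noindent{\it A coercivity estimate.}
As in the method of Combes and Thomas \cite{ct}, let a subscript $\alpha$ denote conjugation, $A_\alpha=e^{\alpha\hat N}Ae^{-\alpha\hat N}$. Then
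\[
\tilde q_{j,\alpha}=\tilde q_j\cosh\alpha-i\tilde P_j\sinh\alpha,\qquad
\tilde P_{j,\alpha}=\tilde P_j\cosh\alpha+i\tilde q_j\sinh\alpha .
\]
Let $\alpha\ge0$, and suppose that $\theta=\alpha+\Lambda\sqrt\kappa$ is small. Until these parameters are fixed, the constants in $O(\cdot)$ do not depend on $\Lambda$, $\kappa$, $\alpha$ or $\eps$. We have $\|W_\alpha\|=O(\theta)$.

For $\Phi$ in the domain of $A$, write $\Phi=f\chi+\Phi_\perp$ with $\Phi_\perp=Q\Phi$, and put
\[
h=A_\alpha\Phi,\qquad \nu^2=\ip f{\cN f},\qquad \nu'^2=\ip f{\cN\Pi'f},\qquad
\Xi=\sum_j(\tilde q_jf)\,G_j\chi .
\]
The norms of $\tilde q_jf$, $\tilde P_jf$ and $\sqrt\eps f$ are $O(\nu)$. By Eq.~(\ref{eq:hyp}), $Q\Xi=\Xi$. Estimating Eq.~(\ref{eq:A}) term by term gives
\begin{align}
W_{\pm\alpha}(f\chi)&=\Xi+O(\theta\nu),\label{eq:e1}\\
\ip{f\chi}{W_\alpha f\chi}&=\tfrac12\|\tilde{\vect P}f\|^2+b(0)\|\tilde q_1f\|^2+\Lambda\nu'^2+O(\theta\nu^2+\eps\|f\|^2).\label{eq:e2}
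\end{align}
The $Q$ component of $h=A_\alpha\Phi$ is $(K_0+QW_\alpha)\Phi_\perp=Qh-QW_\alpha(f\chi)$. For small $\theta$ it yields
\begin{equation}\label{eq:e3}
\|K_0\Phi_\perp\|=O(\nu+\|h\|),\qquad
\Phi_\perp=-K_0^{-1}\Xi+O(\theta\nu+\|h\|).
\end{equation}
Since $\ip{f\chi}h=\ip{f\chi}{W_\alpha f\chi}+\ip{W_{-\alpha}f\chi}{\Phi_\perp}$, we obtain
\begin{equation}\label{eq:e4}
\operatorname{Re}\ip{f\chi}h=
\Big\{\tfrac12\|\tilde{\vect P}f\|^2+b(0)\|\tilde q_1f\|^2-\ip\Xi{K_0^{-1}\Xi}\Big\}
+\Lambda\nu'^2+O(\theta\nu^2+\nu\|h\|+\eps\|f\|^2).
\end{equation}
The vectors $(q_j-\tilde q_j)f$ and $(P_j-\tilde P_j)f$ are orthogonal to the range of $\Pi$ and have norm $O(\nu')$. Removing the tildes, including those in $\Xi$, therefore changes the braces by $O(\nu'^2)$. Because $\ip{q_if}{q_jf}$ is real and symmetric, the braces then become
\[
\Big\langle f,\Big(\tfrac12P^2+\sum_{ij}D_{ij}q_iq_j\Big)f\Big\rangle\ge c\nu^2 .
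\]

We first fix $\Lambda$ so large that $\Lambda\nu'^2$ dominates the error $O(\nu'^2)$. We then fix $\kappa>0$ and $\alpha_0>0$ so small that the error $O(\theta\nu^2)$ is at most $c\nu^2/2$ for $\alpha\le\alpha_0$. We also require $4\sqrt{d\kappa}\le a$ and, for a ring, $16\sqrt\kappa\le\rho_0$. By Eq.~(\ref{eq:e3}), $|\ip{\Phi_\perp}h|\le C(\nu+\|h\|)\|h\|$. Also $\ip{\Phi_\perp}{\cN\Phi_\perp}\le\kappa\|\Phi_\perp\|^2$. Equations (\ref{eq:e3}) and (\ref{eq:e4}) now give, for $0\le\alpha\le\alpha_0$,
\begin{equation}\label{eq:coer}
\ip\Phi{\cN\Phi}+\|K_0\Phi\|^2\le
C\left(|\ip\Phi{A_\alpha\Phi}|+\|A_\alpha\Phi\|^2+\eps\|\Phi\|^2\right).
\end{equation}

\medskip\noindent{\it Removal of the truncation.}
Let $\cS$ be the span of the eigenvectors of $A$ with $|\lambda|\le\lambda_1$, where $\lambda_1>0$ is small and independent of $\eps$. No nonzero vector of $\cS$ lies in the range of $Q$, because $K_0$ has a gap there and $W$ is small. Thus $\dim\cS\le\operatorname{rank}\Pi=O(\eps^{-d})$, where the rank is taken in $L^2(\mathbb R^d)$. We call a quantity {\it negligible} if it is $O(e^{-c/\eps})$. A normalised eigenvector $\psi\in\cS$, with eigenvalue $\lambda$, has three properties.

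(i) Its part in the two highest shells is negligible. To see this, apply Eq.~(\ref{eq:coer}) to $\Phi=e^{\alpha_0\hat N}\psi$, for which $A_{\alpha_0}\Phi=\lambda\Phi$. For small $\lambda_1$ and $\eps$ we get $\ip\Phi{\cN\Phi}\le\kappa\|\Phi\|^2/4$. At least half of $\|\Phi\|^2$ then comes from $\cN\le\kappa/2$, so
\begin{equation}\label{eq:agmon}
\|e^{\alpha_0\hat N}\psi\|\le\sqrt2\,e^{\alpha_0\kappa/2\eps}.
\end{equation}
On the two highest shells $\hat N\ge\kappa/\eps-4$, which proves the claim.

(ii) The norm $y_j$ of its part with $|k|\ge j$ is at most $C2^{-j}$. Indeed, $A-k$ is bounded uniformly in $\eps$ and changes $k$ by at most one. The eigenvalue equation therefore gives $(j-\lambda_1)y_j\le Cy_{j-1}$.

(iii) Both $\psi$ and $P_i\psi$ are negligible where $|\vect q|>a$ or $\zeta\ne1$. This holds for every bounded family of vectors $\Phi$ supported in $\cN\le\kappa+\eps$. Each factor $q_i$ raises $\cN$ by at most $\eps$, so $\|q_i^j\Phi\|\le(4\kappa)^{j/2}\|\Phi\|$ for $j=\lfloor\kappa/\eps\rfloor$. The part of $\Phi$ with $|q_i|\ge4\sqrt\kappa$ thus has norm at most $2^{-j}\|\Phi\|$.

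For a well, $(\cK-A)\psi$ involves only the two highest shells of $\psi$, and is negligible by (i). It is negligible at each fixed $s$ as well. This follows from $\|k\psi\|\le C$ and the one-dimensional Sobolev inequality
\begin{equation}\label{eq:sob}
\sup_s\|\Phi(\cdot,s)\|^2\le C\|\Phi\|\left(\|\Phi\|+\|k\Phi\|\right).
\end{equation}

For a ring there are three further errors. The commutator with $\zeta$ is negligible by (iii). The replacement of $\eps k$ by $[\eps k]$ is negligible by (ii). To compare the inverse squares, put $\psi_1=(\rho_0+\tilde q_1)^{-2}\psi$. It obeys Eq.~(\ref{eq:agmon}) up to a constant, since $(\rho_0+\tilde q_{1,\alpha_0})^{-2}$ is uniformly bounded. The vector $(\rho_0+q_1)^2\psi_1-\psi$ involves only the two highest shells of $\psi_1$, so it is negligible. Multiplying it by the bounded function $\zeta(\rho_0+q_1)^{-2}$ shows that $\zeta[\psi_1-(\rho_0+q_1)^{-2}\psi]$ is negligible.

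In both cases, then, $e^{-i(\lambda_0+\lambda)t}\cI_t\psi$ solves the Schr\"odinger equation up to a negligible residual, uniformly in $t$. It is smooth in $t$ and a Schwartz function of $\vect r$, so Duhamel's formula applies. Summing over an eigenbasis of $\cS$ costs only a power of $1/\eps$. For all $\Phi\in\cS$ we obtain
\begin{equation}\label{eq:duh}
\big\|\mathcal U(t)\cI_0\Phi-e^{-i\lambda_0t}\cI_te^{-iAt}\Phi\big\|\le C|t|e^{-c/\eps}\|\Phi\|.
\end{equation}

\medskip\noindent{\it Survival.}
Put $\Phi_*=(\Pi f_0)\chi$, so that $\|f_0\chi-\Phi_*\|^2\le\eta/\kappa$. By Eqs.~(\ref{eq:e1}) and (\ref{eq:e2}), both $\|A\Phi_*\|^2$ and $|\ip{\Phi_*}{A\Phi_*}|$ are at most $C\eta$. Let $\Phi$ be the projection of $\Phi_*$ onto $\cS$. The spectral theorem gives
\[
\|\Phi_*-\Phi\|\le\frac{\|A\Phi_*\|}{\lambda_1},\qquad
\|A\Phi\|\le\|A\Phi_*\|,\qquad
|\ip\Phi{A\Phi}|\le|\ip{\Phi_*}{A\Phi_*}|+\frac{\|A\Phi_*\|^2}{\lambda_1}.
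\]
For $\alpha=0$, the right side of Eq.~(\ref{eq:coer}) is conserved along $\Phi_t=e^{-iAt}\Phi$. Hence
\begin{equation}\label{eq:lyap}
\ip{\Phi_t}{\cN\Phi_t}+\|K_0\Phi_t\|^2\le C\eta\qquad\text{for all }t .
\end{equation}
Equations (\ref{eq:I}) and (\ref{eq:sob}) imply $\|\cI_t\Phi'\|\le C(\|\Phi'\|+\|K_0\Phi'\|)$ for any $\Phi'$. It follows that
\[
\|\Psi_0-\cI_0\Phi\|\le C\sqrt\eta,\qquad \|\cI_tQ\Phi_t\|\le C\sqrt\eta .
\]
The remaining part $\cI_t(1-Q)\Phi_t$ has its spin exactly in the dressed state. By (iii), both this part and $\cI_t\Phi_t$ are negligible for $|\vect q|>a$. We combine these facts with Eq.~(\ref{eq:duh}), and for the second statement below take $\Psi_0'=\cI_0\Phi/\|\cI_0\Phi\|$.

\medskip\noindent
{\bf Result 4.} {\it Fix $\Omega>0$, $F$, $g$, a well or a ring, and $a>0$. There are positive constants $c,C,\eps_0,\eta_0$ such that, for all $\eps<\eps_0$, all initial states (\ref{eq:init}) and all $t$,}
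\begin{equation}\label{eq:main}
S(t)\ge1-C\eta-Ct^2e^{-c/\eps}.
\end{equation}
{\it If $\eta\le\eta_0$, there is also a normalised state $\Psi_0'$, with $\|\Psi_0'-\Psi_0\|\le C\sqrt\eta$, whose probability of being found at $|\vect q|>a$ at time $t$ is at most $C(1+t^2)e^{-c/\eps}$.}
\medskip

For a Gaussian packet this gives $S(t)=1-O(\eps)$ for $|t|\le e^{c/4\eps}$. By Result 3, the bound applies at every value of $\omega/\omega_0$ without gravity. Under gravity it applies at every ratio to an atom at rest as well. One chooses $A_0$ so that $|\cos\vartheta|=|g|/2m$ is close to one and $R=\Omega/\sin\vartheta$ is irrational and larger than one.

\medskip\noindent{\it Necessity of the well.}
Finally, let $\vect r_0$ be a regular point at which $V_m$ has a nonzero gradient or a negative Hessian eigenvalue. Define $\vect q$, $\Psi_0$ and $S$ as for a well. Choose $a$ small, so that in particular the ball $|\vect q|\le3a$ is regular. For every $\eta>0$ there is a classical trajectory $(\vect r(\bar t),\vect p(\bar t))$ of $p^2/2+V_m$ that starts with $q^2+p^2\le\eta$ and first reaches $|\vect q|=2a$ at some time $T$. In the first case it starts at rest at $\vect r_0$. At an unstable equilibrium it lies on the unstable manifold.

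Along this trajectory there is a normalised Gaussian $f_{\bar t}$, with position and momentum widths $O(\sqrt\eps)$, which solves $i\eps\partial_{\bar t}f=(P^2/2+V_m)f$ with residual $O(\eps^{3/2})$ for $0\le\bar t\le T$ \cite{hagedorn}. We cut it off smoothly inside the ball, at negligible cost. Let $\chi_{\vect r}$ be a smooth choice of normalised dressed state, and set
\[
\Psi=e^{i\beta(\bar t)}f_{\bar t}(\vect r)\left[\chi_{\vect r}(t)+\eps\chi^{(1)}_{\bar t}(t)\right],\qquad \bar t=\eps t .
\]
Then, uniformly for $0\le t\le T/\eps$,
\[
(H-i\partial_t)\Psi=\eps e^{i\beta}f_{\bar t}
\Big[\frac{d\beta}{d\bar t}\chi_{\vect r}-i\vect p\cdot\nabla\chi_{\vect r}+(K-mE)\chi^{(1)}_{\bar t}\Big]_{\vect r=\vect r(\bar t)}+O(\eps^{3/2}).
\]
The real choice $d\beta/d\bar t=i\ip{\chi_{\vect r}}{\vect p\cdot\nabla\chi_{\vect r}}$ cancels the component of the bracket along $\chi_{\vect r}$. The rest is cancelled by $\chi^{(1)}$, since the level is simple. By Duhamel's formula, $\Psi$ stays within $O(\sqrt\eps)$ of an exact solution up to $t=T/\eps$. At that time it is concentrated at $|\vect q|=2a$. Initially it differs by at most $C\sqrt\eta$ from a state of the form (\ref{eq:init}). For small $\eps$, that state has $\ip{f_0}{\cN f_0}\le\eta$ and $S(T/\eps)\le C\eta$. Since $\eta$ is arbitrary, Eq.~(\ref{eq:main}) fails. Together with Results 2 and 4, this proves the last result.

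\medskip\noindent
{\bf Result 5.} {\it Let $g=0$ and $m\ne0$. An atom prepared at rest at a regular point $\vect r_0$ is stable, in the sense that Eq.~(\ref{eq:main}) holds for every $a>0$, if and only if $\omega<\omega_0$, the point is $\vect r_0=(0,0,-1/2)$, and the atom is a weak field seeker.}

\section{Conclusions}

The condition $\omega\ll\omega_0$ can be replaced by exact statements. Without gravity, the sharp threshold for holding an atom at rest is $\omega<\omega_0$. Beyond it no well exists anywhere away from the Majorana points, because Eq.~(\ref{eq:det}) makes every off-axis equilibrium a saddle. In particular, the gravity-free trap of Ref.~\cite{ddp} has no such well at $\omega_0/\omega=0.07$. The suggestion made there, that atoms can be confined beyond the adiabatic limit, nevertheless holds in a much stronger form. For every ratio $\omega/\omega_0$ and every spin there are states of the full Hamiltonian whose escape probability stays exponentially small in $1/\eps$ for exponentially long times.

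Results 1--3 are exact, while Results 4 and 5 concern small $\eps$ at fixed $\Omega$. Their constants have not been evaluated and are not uniform in $\Omega$, so we claim no numerical lifetime. For $\Omega\gg1$ the gaps guaranteed by Result 1 are expected to be very narrow in places. That result therefore does not conflict with the losses observed at the circle of death. We have considered a single atom with a linear Zeeman effect. The dynamics at points that are not regular, and the classification of off-axis equilibria under gravity, remain open.

\end{document}
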